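\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Tor}{\mathop{\rm Tor}\nolimits}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\begin{document}

\title{On the normal words of a finitely presented algebra of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\noindent{\sc Abstract.} Let $A$ be a finitely presented graded algebra of linear growth. Over a field of characteristic zero it is shown that the normal words of $A$ form a regular language. In particular, the Hilbert series of $A$ is rational. For graded algebras this settles the remaining case of a question raised by Ufnarovskij in 1990. Over an arbitrary field the normal words are described in terms of zeros of linear recurrent sequences. If non-homogeneous relations are allowed, then the answer is shown to be negative over every field. As an application, the Hilbert series of a Koszul algebra of linear growth is proved to be rational in every characteristic.
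\end{quote}
}

\section{Introduction}\label{section_intro}

Throughout, $\FF$ stands for a field of characteristic $p\geq0$. Algebras are associative $\FF$-algebras with unity.

Fix {\it letters} $x_1<\cdots<x_d$ of positive integer degrees, and let
$$A=\FF\langle x_1,\ldots,x_d\rangle/I,$$
where the ideal $I$ is finitely generated. The algebra $A$ has {\it linear growth} if the words of degree at most $m$ span a subspace of dimension $O(m)$ in $A$. It is {\it graded} if $I$ is generated by homogeneous elements of positive degree. In this case $A=\bigoplus_{m\geq0}A_m$, and $\sum_m \dim A_m\cdot s^m$ is the {\it Hilbert series} of $A$.

Words are compared first by degree and then lexicographically. A word is {\it normal} if it is not equal in $A$ to a linear combination of smaller words. The normal words form a basis of $A$, and subwords of normal words are normal. The algebra is called {\it automaton} if, for some finite generating set and some monomial order, the normal words form a regular language. If this holds for homogeneous generators of a graded algebra, then the Hilbert series is rational.

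Govorov~\cite{Govorov} proved that a finitely presented monomial algebra has a rational Hilbert series. For general finitely presented graded algebras this fails, as was shown by Shearer~\cite{Shearer}. Linear growth is the slowest growth of an infinite-dimensional algebra, and by Small, Stafford and Warfield~\cite{SSW} it forces a polynomial identity. In 1990 Ufnarovskij~\cite{Ufnarovskij} raised the following question: {\it is every finitely presented algebra of linear growth automaton?} Note that such an algebra need not have a finite Gr\"obner basis.

Three kinds of fields have to be distinguished:
\begin{enumerate}
\item[(a)] $p=0$;
\item[(b)] $\FF$ is algebraic over a finite field;
\item[(c)] $p>0$ and $\FF$ is not algebraic over a finite field.
\end{enumerate}
The closest earlier work is due to Piontkovski~\cite{Piontkovski}, who related the question to the dynamical Mordell--Lang conjecture. For graded algebras his results are these:
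\begin{enumerate}
\item[$\bullet$] in case~(b) the answer is positive;
\item[$\bullet$] in case~(c) the answer is negative, and the Hilbert series can be irrational;
\item[$\bullet$] in case~(a) a positive answer would contain the Skolem--Mahler--Lech Theorem and some other known cases of the dynamical Mordell--Lang conjecture.
\end{enumerate}
To our knowledge, both the question and the rationality of the Hilbert series have remained open in case~(a).

We prove the following for a finitely presented algebra $A$ of linear growth:
\begin{enumerate}
\item[$\bullet$] If $A$ is graded and $p=0$, then $A$ is automaton and the sequence $\dim A_m$ is eventually periodic (see Corollary~\ref{cor_zero}). Any finite set of homogeneous generators can be used.

\item[$\bullet$] If $A$ is graded and $\FF$ is arbitrary, then the normal words fall into finitely many families $\{au^jb\,|\,j\in Z\}$, where each $Z$ is a Boolean combination of zero sets of linear recurrent sequences (see Theorem~\ref{theo_normal}).

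\item[$\bullet$] Over every field there is a non-graded $A$ that is not automaton. Its word problem is undecidable (see Theorem~\ref{theo_nongraded}).
\end{enumerate}
Together with~\cite{Piontkovski}, this answers the question over every field, with or without a grading.

The application concerns the conjecture of Polishchuk and Positselski~\cite{PP} that the Hilbert series of a Koszul algebra is rational. We prove it for algebras of linear growth over any field, including case~(c) (see Corollary~\ref{cor_Koszul}).

The central result is obtained in Section~\ref{section_main}. There is a number $q$ such that for every large $m$ we have
\begin{equation}\label{eq_main}
A_{m+jq}\simeq \mathop{\rm coker} C_m(j),\qquad j=0,1,2,\ldots,
\end{equation}
where $C_m(j)$ is a matrix of fixed size whose entries are linear recurrent sequences in $j$ (see Theorem~\ref{theo_main} and Remark~\ref{remark_matrix}). One step of the proof resembles an idea that Lopatin~\cite{Lopatin} applied to the identity $x^n=0$. He compares words by the lengths of the runs of a letter and rewrites them towards words in which these runs are concentrated. Between the runs the relations then become those of a simpler algebra. We work with runs of periodic words. Linear growth allows us to move a power from one run to the next, in either direction, with constant coefficients. Hence both ends of a long word are described by finitely generated modules over a polynomial ring in one variable, and the finite presentation tells how the two ends are glued together. Moving powers between runs is also the basis of Belov's pumping method (see~\cite{BBL}). For representable algebras, a connection between normal words and exponential equations appears in~\cite{BBL} and~\cite{ChilikovBelov}.

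In Section~\ref{section_normal} we read off the normal words from~\eqref{eq_main}. In Section~\ref{section_cor} this description is combined with the known theorems on zeros of recurrent sequences. Non-homogeneous relations are treated in Section~\ref{section_nongraded}, and Koszul algebras in Section~\ref{section_Koszul}. Except in Section~\ref{section_nongraded}, the algebra $A$ is assumed from now on to be finitely presented, graded and of linear growth.

The results of Section~\ref{section_Koszul} suggest the following statement.

\begin{conj}
If $\dim\Tor_3^A(\FF,\FF)<\infty$, then $A$ is automaton.
\end{conj}

\noindent Only case~(c) is in question here, and Theorem~\ref{theo_FP3} shows that the Hilbert series gives no obstruction.

\section{Recurrent presentation}\label{section_main}

Let $\NN=\{1,2,\ldots\}$ and $\NN_0=\NN\cup\{0\}$. A word and its image in $A$ are denoted by the same symbol. The first lemma is essentially Bergman's (see Chapter~2 of~\cite{KrauseLenagan}). We include its short proof.

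\begin{lemma}\label{lemma_Bergman}
There are $q\in\NN$, a finite non-empty set $U$ of words of degree $q$, and a finite set $W$ of words such that every normal word has the form $au^jb$ with $a,b\in W$, $u\in U$, $j\in\NN_0$.
\end{lemma}
\begin{proof}
There are $O(n)$ normal words of length at most $n$. Hence for some $c\in\NN$ there are at most $c$ normal words of length $c$. Let $w=y_1\cdots y_n$ be a normal word of length $n\geq 2c$. For $0\leq i\leq c$ let $n_i$ be the number of different subwords of length $i$ that start at the positions $1,\ldots,n-c+1$. Since $1=n_0\leq n_1\leq\cdots\leq n_c\leq c$, we have $n_i=n_{i+1}$ for some $i<c$. Thus at these positions the subword of length $i$ determines the subword of length $i+1$.

Some positions $k<l\leq c+1$ carry the same subword of length $i$. By induction on $e$, the subwords of length $i+1$ at the positions $k+e$ and $l+e$ agree as long as $l+e\leq n-c+1$. So $y_k\cdots y_{n-c+1}$ has period $l-k\leq c$. Therefore $w=au^jb$, where $a,u,b$ have length less than $2c$ and $u$ is not empty. A word of length less than $2c$ has this form with $j=0$.

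Finally, let $q$ be a common multiple of the degrees of these words $u$. Replace each $u$ by its power of degree $q$, and move the remaining copies of $u$ into $b$.
\end{proof}

We fix $q$, $U$, $W$ and set $E=\#U\cdot(\#W)^2$. Then $\dim A_m\leq E$ for all $m$.

\begin{defin}[of the order on powers]
Let $u,v\in U$ and let $f\in A$ be homogeneous. The pair $(i,j)$ is the {\it power} of the formal product $v^ifu^j$. Of two such products with the same $i+j$, the one with the greater $j$ is {\it bigger}.
\end{defin}

The next lemma shows that a product with two long runs is a combination of bigger products, with coefficients that do not depend on the power. We also need the mirror image of this statement. The lexicographic order plays no role in either of them.

\begin{lemma}\label{lemma_move}
For $u,v\in U$ and a homogeneous $f\in A$ there are $\ga_i,\ga'_i\in\FF$ such that for all $j\geq E$ we have
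\begin{equation}\label{eq_move}
v^jfu^E=\sum_{i=1}^E\ga_i\,v^{j-i}fu^{E+i}
\quad\text{and}\quad
u^Efv^j=\sum_{i=1}^E\ga'_i\,u^{E+i}fv^{j-i}.
\end{equation}
\end{lemma}
\begin{proof}
The $E+1$ products $v^ifu^{E-i}$, where $0\leq i\leq E$, lie in one component of $A$, so they are linearly dependent. Solving a non-trivial relation for the smallest product in it, we get
$$v^efu^{E-e}=\sum_{i=1}^e\ga_i\,v^{e-i}fu^{E-e+i}$$
for some $0\leq e\leq E$. Multiply this by $v^{j-e}$ on the left and by $u^e$ on the right, and set $\ga_i=0$ for $i>e$. The second equality is obtained symmetrically.
\end{proof}

Consider the polynomial ring $\FF[t]$ with $\deg t=q$.

\begin{defin}[of recurrent sequences]
A sequence of scalars $(c_j)_{j\geq0}$ is {\it recurrent} if there are $\ga_1,\ldots,\ga_r\in\FF$ such that $c_j=\sum_{i=1}^r\ga_ic_{j-i}$ for all large $j$. For a graded $\FF[t]$-module $M$, a sequence of elements $f_j\in M_{m+jq}$ is {\it recurrent} if $f_j=\sum_{i=1}^r\ga_i\,t^if_{j-i}$ for all large $j$.
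\end{defin}

Both notions are stable under shifts of the index, under changes of finitely many terms, and under sums (of sequences with the same $m$ in the second case). It is well known that the termwise product of recurrent scalar sequences is recurrent.

\begin{defin}[of $T$ and $J$]
For $u\in U$ set $P_u=Au^E$ and $S_u=u^EA$. These are graded $\FF[t]$-modules, where $t$ acts on $P_u$ as the right multiplication by $u$ and on $S_u$ as the left multiplication by $u$. Let
$$T=\bigoplus_{u\in U}P_u\otimes_{\FF[t]}S_u.$$
Tensors in the summand indexed by $u$ are written as $g\otimes_uh$. Given $u,v\in U$, $g\in P_u$, $\theta\in u^EAv^E$ and $h\in S_v$, we set
$$\Delta(g,\theta,h)=g\theta\otimes_vh-g\otimes_u\theta h.$$
The $\FF$-span of all these elements is denoted by $J$.
\end{defin}

The algebra $A$ acts on $T$ from the right through the second factors. This action commutes with $t$, and $J$ is a graded $A$-submodule. We do not claim that $tJ\subset J$. The multiplication $\mu(g\otimes_uh)=gh$ is a homomorphism $T\to A$ of graded right $A$-modules, and $\mu(J)=0$.

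\begin{theo}\label{theo_main}
The following statements hold over any field.
\begin{enumerate}
\item[1.] The $\FF[t]$-module $T$ is finitely generated, and $J$ is spanned by the terms of finitely many recurrent sequences in $T$.
\item[2.] For all large $m$ the map $\mu$ induces an isomorphism $T_m/J_m\simeq A_m$.
\end{enumerate}
\end{theo}
\begin{proof}
{\bf 1.} By Lemma~\ref{lemma_Bergman}, $P_u$ is spanned by the elements $av^jbu^E$ with $a,b\in W$ and $v\in U$. By~\eqref{eq_move} and induction on $j$, those with $j<E$ generate $P_u$ over $\FF[t]$. In the same way $S_u$ is finitely generated, and hence so is $T$.

Fix $u,v\in U$ and finite sets of homogeneous generators $\{g_\al\}$ of $P_u$ and $\{h_\ga\}$ of $S_v$. The space $\Theta=u^EAv^E$ equals $u^EP_v$. So it is spanned by the elements $\theta_\be v^j$, where $j\geq0$ and $\theta_\be$ ranges over a finite set of homogeneous elements of $\Theta$. We have $u\Theta\subset\Theta$ and $\Theta v\subset\Theta$, and the definition of the tensor product gives
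$$\Delta(gu,\theta,h)=\Delta(g,u\theta,h),\qquad \Delta(g,\theta,vh)=\Delta(g,\theta v,h).$$
Therefore every $\Delta(g,\theta,h)$ is a linear combination of the elements
$$\Delta(g_\al,\theta_\be v^j,h_\ga)=t^j(g_\al\theta_\be\otimes_vh_\ga)-g_\al\otimes_u\theta_\be v^jh_\ga.$$
The first summand is clearly recurrent in $j$. Since $\theta_\be=u^Ef$ for a homogeneous $f$, the second equality of~\eqref{eq_move} shows that $\theta_\be v^jh_\ga$ is a recurrent sequence in $S_u$. So the second summand is recurrent too.

\smallskip
{\bf 2.} We construct the inverse map. Choose $K$ such that $K\geq\deg a+\deg b+2Eq$ for all $a,b\in W$, and let $\omega$ be the maximal degree of a letter. Call a word $w$ a {\it block} if $K\leq\deg w<K+\omega$. Every word of degree at least $K$ begins with a block. A normal word of degree at least $K$ contains $u^{2E}$ for some $u\in U$. Hence for every block $w$ we can fix an equality
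$$w=\sum_\nu g_\nu u_\nu^{2E}h_\nu\quad\text{in }A,$$
where $u_\nu\in U$, the elements $g_\nu,h_\nu$ are homogeneous, and every summand has degree $\deg w$. For $f,f'\in A$ set
$$\tau(f,w,f')=\sum_\nu fg_\nu u_\nu^E\otimes_{u_\nu}u_\nu^Eh_\nu f'.$$
This expression is bilinear in $f,f'$, and $\mu(\tau(f,w,f'))=fwf'$.

Write $\equiv$ for the congruence modulo $J$. For $u\in U$, $g\in P_u$ and $h\in S_u$ we have
\begin{equation}\label{eq_cut}
\tau(gu^Ef,\,w,\,f')\equiv g\otimes_uu^Efwf',\qquad
fwf'u^E\otimes_uh\equiv\tau(f,\,w,\,f'u^Eh).
\end{equation}
Indeed, the differences of the two sides are, respectively,
$$\sum_\nu\Delta(g,\;u^Efg_\nu u_\nu^E,\;u_\nu^Eh_\nu f')
\quad\text{and}\quad
\sum_\nu\Delta(fg_\nu u_\nu^E,\;u_\nu^Eh_\nu f'u^E,\;h).$$
Let $w_1,w_2$ be blocks. Substitute the fixed expression for $w_1$ into $\tau(fw_1f',w_2,f'')$ and apply the first congruence of~\eqref{eq_cut} to each summand. We obtain
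\begin{equation}\label{eq_two_blocks}
\tau(fw_1f',\,w_2,\,f'')\equiv\tau(f,\,w_1,\,f'w_2f'').
\end{equation}

Let $D$ bound the degrees of the defining relations of $A$, and assume that
$$m\geq 4(K+\omega)+D+2Eq.$$
Write a word of degree $m$ as $w'ww''$ with a block $w$, and assign to it the class of $\tau(w',w,w'')$ in $T_m/J_m$. By~\eqref{eq_two_blocks}, two disjoint blocks give the same class. If two blocks overlap, then the word contains a third block disjoint from both. So the class does not depend on the block, and we get a linear map $\si$ from the component of degree $m$ of the free algebra to $T_m/J_m$.

We claim that $\si(I_m)=0$. The space $I_m$ is spanned by elements $w'\rho\,w''$, where $\rho$ is a defining relation and $w',w''$ are words. One of $w',w''$ has degree at least $K$ and so begins with a block. Use this block to evaluate $\si$ on every monomial of $w'\rho\,w''$. The result is $\tau(f,w,f')$, where $f$ or $f'$ contains the factor $\rho$ and is therefore zero in $A$. This proves the claim, which is the only step where the finite presentation is used.

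Thus $\si$ is defined on $A_m$, and $\mu\si$ is the identity. The space $T_m$ is spanned by the tensors $w'u^E\otimes_uu^Ew''$ with words $w',w''$. Again one of $w',w''$ begins with a block. Using this block and~\eqref{eq_cut}, we see that $\si(w'u^{2E}w'')$ is the class of $w'u^E\otimes_uu^Ew''$. So $\si\mu$ is the identity on $T_m/J_m$.
\end{proof}

\begin{remark}\label{remark_matrix}
Since $T$ is a finitely generated graded $\FF[t]$-module, $t:T_m\to T_{m+q}$ is bijective for all large $m$. Fix $m_0\geq K$ such that this fact and part~2 of Theorem~\ref{theo_main} hold for $m\geq m_0$, and such that all the sequences from part~1 start in degrees at most $m_0$. For $m\geq m_0$ choose a basis of $T_m$ and carry it to $T_{m+jq}$ by means of $t^j$. In these bases a recurrent sequence in $T$ has recurrent coordinates. Hence $J_{m+jq}$ is the column space of a matrix $C_m(j)$ of fixed size whose entries are recurrent in $j$. This proves~\eqref{eq_main}.
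\end{remark}

\begin{example}\label{ex_recurrence}
The following algebras show how a recurrent sequence arises when the two ends of a word are glued together. Algebras of this kind are due to Piontkovski~\cite{Piontkovski}. Let $X$ be the span of $r$ letters. Take $\varphi\in GL(X)$, a non-zero $x_0\in X$ and a non-zero $\psi\in X^{\ast}$, and set $c_j=\psi(\varphi^jx_0)$. Add letters $a,b,z$, give all letters degree $1$, and impose the relations
$$xz=z\,\varphi(x),\qquad xx'=0,\qquad ya=by=0$$
for all $x,x'\in X$ and all letters $y$. By the Diamond Lemma, the resulting algebra has a basis of words $a^{\varepsilon}z^jx^{\varepsilon'}b^{\varepsilon''}$, where $x\in X$ is a letter and $\varepsilon,\varepsilon',\varepsilon''\in\{0,1\}$.

Let $A$ be its quotient by $ax_0$ and $(\ker\psi)\,b$. The left end now gives the relation $az^j\varphi^j(x_0)=0$, and the right end gives $z^j(\ker\psi)\,b=0$. Both apply to $az^jXb$, which is therefore isomorphic to $X/(\ker\psi+\FF\varphi^jx_0)$. For $m\geq3$ we obtain
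$$\dim A_m=\left\{
\begin{array}{rl}
2r+5,&\text{if }c_{m-3}=0,\\
2r+4,&\text{otherwise.}
\end{array}\right.$$
\end{example}

\section{Normal words}\label{section_normal}

We call a subset of $\NN_0$ {\it recurrent} if it is a Boolean combination of finitely many sets $\{j\,|\,c_j=0\}$, where the scalar sequences $(c_j)$ are recurrent. This property is preserved by shifts and by finite changes. Our aim here is the following description.

\begin{theo}\label{theo_normal}
For all $a,b\in W$ and $u\in U$ the set
$$Z(a,u,b)=\{j\in\NN_0\,|\,au^jb\text{ is normal}\}$$
is recurrent. The normal words of $A$ are exactly the words $au^jb$ with $j\in Z(a,u,b)$.
\end{theo}

The second statement is Lemma~\ref{lemma_Bergman}. To prove the first one, fix $m$ with $m_0\leq m<m_0+q$. Let $\Lambda$ be the set of triples $\la=(a,u,b)$ such that $\deg a+\deg b\equiv m \pmod q$. For $\la\in\Lambda$ put
$$n_\la=\frac{m-\deg a-\deg b}{q}\quad\text{and}\quad w_\la(j)=au^{n_\la+j}b.$$
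Every normal word of degree $m+jq$ is one of the words $w_\la(j)$. Since $m\geq K$, we have $n_\la\geq 2E$, and
\begin{equation}\label{eq_constant}
w_\la(j)=\mu(t^je_\la),\quad\text{where}\quad e_\la=au^E\otimes_uu^{n_\la-E}b\in T_m.
\end{equation}
So in the bases of Remark~\ref{remark_matrix} the word $w_\la(j)$ is represented by a column $e_\la$ that does not depend on $j$.

We claim that for $\la=(a,u,b)$ and $\la'=(a',u',b')$ from $\Lambda$ the result of comparing $w_\la(j)$ with $w_{\la'}(j)$ is the same for all large $j$. If the infinite words $auu\cdots$ and $a'u'u'\cdots$ are different, then their first difference decides. Suppose that they are equal. For a large $n'$ we can write $a'(u')^{n'}=au^nc$, where $u=cc'$. Both $u'$ and $c'c$ are prefixes of degree $q$ of the rest of the infinite word, so $u'=c'c$. Hence
$$a'(u')^{n'+i}b'=au^{n+i}cb'\quad\text{for all }i\geq0.$$
After cancelling the common prefix $au^{j+k}$ with a suitable fixed integer $k$, we are left with two words that do not depend on $j$. This proves the claim.

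Write $\la'\prec\la$ if $w_{\la'}(j)<w_\la(j)$ for all large $j$. A word that is not normal is a combination of smaller normal words of the same degree. Therefore, for large $j$, the word $w_\la(j)$ is normal if and only if it is not a combination of the words $w_{\la'}(j)$ with $\la'\prec\la$. By~\eqref{eq_constant} and Remark~\ref{remark_matrix}, this means that adding the column $e_\la$ increases the rank of the matrix
$$\bigl(\,C_m(j)\;\big|\;e_{\la'}\text{ for }\la'\prec\la\,\bigr).$$
The rank of a matrix is determined by which of its minors vanish. All minors of the two matrices involved are recurrent sequences in $j$. So the set of $j$ for which $w_\la(j)$ is normal is recurrent. Every triple $(a,u,b)$ belongs to $\Lambda$ for one of the values of $m$, and Theorem~\ref{theo_normal} follows.

\section{Corollaries}\label{section_cor}

\begin{cor}\label{cor_zero}
If $p=0$, then the normal words of $A$ form a regular language. The sequence $\dim A_m$ is eventually periodic, and the Hilbert series of $A$ is rational.
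\end{cor}
\begin{proof}
The Skolem--Mahler--Lech Theorem~\cite{Lech} states that over a field of characteristic zero the zero set of a recurrent sequence is the union of a finite set and finitely many infinite arithmetic progressions. The same is then true for every recurrent set. By Theorem~\ref{theo_normal}, the set of normal words is the union of a finite set and finitely many sets $\{au^n(u^r)^jb\,|\,j\in\NN_0\}$. Such a language is regular. For the same reason the rank of $C_m(j)$ is eventually periodic in $j$, and~\eqref{eq_main} gives the remaining statements.
\end{proof}

In case~(b) all terms of a recurrent sequence lie in a finite field, so the sequence is eventually periodic. Thus the same proof recovers the positive result of~\cite{Piontkovski}. In case~(c) periodicity has the following substitute. Recall that a subset of $\NN_0$ is {\it $p$-automatic} if the base $p$ expansions of its elements form a regular language.

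\begin{cor}\label{cor_p}
If $p>0$, then the sets $Z(a,u,b)$ and the sets $\{m\,|\,\dim A_m=r\}$ are $p$-automatic.
\end{cor}
\begin{proof}
Derksen~\cite{Derksen} proved that over a field of characteristic $p$ the zero set of a recurrent sequence is $p$-automatic. The class of $p$-automatic sets is closed under Boolean operations, finite changes and the maps $j\mapsto m+jq$. It remains to apply Theorem~\ref{theo_normal} and~\eqref{eq_main}.
\end{proof}

\begin{remark}
Example~\ref{ex_recurrence} shows that zeros of recurrent sequences cannot be avoided in Theorem~\ref{theo_normal}. If $p=0$, then the choice $c_j=j-n$ gives a quadratic algebra with five generators whose Hilbert function becomes constant only after degree $n+3$. So the preperiod in Corollary~\ref{cor_zero} is not bounded in terms of the number of generators and the degrees of the relations. In case~(c) take a transcendental $\xi\in\FF$ and Lech's sequence $c_j=(1+\xi)^j-\xi^j-1$. It vanishes exactly at the powers of $p$, and the Hilbert series is irrational.
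\end{remark}

\section{The case of non-homogeneous relations}\label{section_nongraded}

\begin{theo}\label{theo_nongraded}
Over every field there is a finitely presented algebra $B$ of linear growth such that
\begin{enumerate}
\item[$\bullet$] it is undecidable whether a given word is zero in $B$;
\item[$\bullet$] for no finite generating set does $B$ have a recursively enumerable basis consisting of words.
\end{enumerate}
In particular, $B$ is not automaton.
\end{theo}

Simulating a register machine by a semigroup is a classical technique (see the survey~\cite{KharlampovichSapir}). To keep the growth linear we use a machine with a single register. By a theorem of Conway~\cite{Conway}, there is a map $g:\NN\to\NN$ such that $g(n)/n$ is periodic in $n$ and the set
$$H=\{n\in\NN\,|\,g^k(n)=1\text{ for some }k\geq0\}$$
is not recursive. Let $M$ be a period. For $2\leq i\leq M+1$ and $n\geq0$ we have
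$$g(Mn+i)=\al_in+\be_i,$$
where $\al_i=g(M+i)-g(i)$ and $\be_i=g(i)$ are positive integers. Put $\al_1=1$.

The algebra $B$ is generated by letters $a,b,z,y_1,\ldots,y_{M+1}$ of degree $1$. Its defining relations are
\begin{gather}
zy_1=y_1z,\qquad z^My_i=y_iz^{\al_i}\qquad(i\geq2),\label{eq_r1}\\
z^iy_1b=y_iz^{\be_i}b,\qquad ay_i=ay_1\qquad(i\geq2),\label{eq_r2}\\
azy_1b=0,\label{eq_r3}\\
xa=bx=0,\qquad y_iz^ly_k=0\qquad(0\leq l<\al_i),\label{eq_r4}
\end{gather}
where in~\eqref{eq_r4} $x$ is any letter and $1\leq i,k\leq M+1$.

\begin{lemma}\label{lemma_growth}
The algebra $B$ has linear growth.
\end{lemma}
\begin{proof}
By~\eqref{eq_r1} and~\eqref{eq_r4}, we have $y_iz^ly_k=0$ for all $l\geq0$. In a non-zero word, $a$ can only be the first letter and $b$ can only be the last one. Hence such a word contains at most one of the letters $y_i$. By~\eqref{eq_r1}, a non-zero word of length at most $m$ equals
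$$a^{\varepsilon}z^{l'}b^{\varepsilon'}\quad\text{or}\quad a^{\varepsilon}z^ly_iz^{l'}b^{\varepsilon'},$$
where $\varepsilon,\varepsilon'\in\{0,1\}$, $l<M$ and $l'\leq m\max_i\al_i$. There are $O(m)$ such words.
\end{proof}

\begin{lemma}\label{lemma_halting}
For $n\in\NN$ the word $e_n=az^ny_1b$ is zero in $B$ if and only if $n\in H$.
\end{lemma}
\begin{proof}
Each defining relation equates two words or equates a word to zero. So a word is zero if and only if~\eqref{eq_r1} and~\eqref{eq_r2} transform it into a word that contains one of the words from~\eqref{eq_r3} or~\eqref{eq_r4}. Call $az^ly_iz^{l'}b$ a {\it configuration} of type $i$. Relations~\eqref{eq_r1} and~\eqref{eq_r2} transform configurations into configurations. No configuration contains a word from~\eqref{eq_r4}, and only $e_1$ contains the word from~\eqref{eq_r3}. Thus $e_n=0$ if and only if $e_n$ can be transformed into $e_1$.

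Split the configurations into classes with respect to~\eqref{eq_r1}. The classes of type $1$ are those of $e_0,e_1,\ldots$, and they are pairwise different. Relations~\eqref{eq_r2} link a class of type $1$ to a class of type $i\geq2$. A class of type $i\geq2$ contains at most one configuration with $l'=\be_i$ and at most one with $l=0$, and only these take part in~\eqref{eq_r2}. If both are present, then they are
$$az^{Mn}y_iz^{\be_i}b\quad\text{and}\quad ay_iz^{\al_in+\be_i}b$$
for some $n\geq0$, and the class links $e_{Mn+i}$ with $e_{g(Mn+i)}$.

Every $j\geq2$ has the form $Mn+i$. Therefore $e_n$ can be transformed into $e_1$ if and only if $n$ is connected to $1$ in the graph with the edges $\{j,g(j)\}$, where $j\geq2$. For such $j$ we have $j\in H$ if and only if $g(j)\in H$. So the connected component of $1$ is $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_nongraded}]
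The linear growth and the first statement follow from Lemmas~\ref{lemma_growth} and~\ref{lemma_halting}. Suppose that some recursively enumerable set of words in a finite generating set is a basis of $B$. The new generators are polynomials in the old ones over a finitely generated subfield $\FF_0\subset\FF$, and such a field is computable. The same words form a basis of the $\FF_0$-algebra with the relations~\eqref{eq_r1}--\eqref{eq_r4}. Given $n$, enumerate the ideal of relations over $\FF_0$ and the $\FF_0$-linear combinations of basis words until a combination congruent to $e_n$ is found. Then $e_n=0$ if and only if this combination is trivial. Thus $H$ is recursive, a contradiction.
\end{proof}

\section{Koszul algebras}\label{section_Koszul}

We return to a finitely presented graded algebra $A$ of linear growth. The minimal free resolution of the trivial left module begins with
$$A\otimes V_3\stackrel{\partial}{\longrightarrow}A\otimes V_2\longrightarrow A\otimes V_1\longrightarrow A\longrightarrow\FF\longrightarrow0,$$
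where $V_i=\Tor_i^A(\FF,\FF)$. The spaces $V_i$ are positively graded, and $V_1,V_2$ are finite-dimensional. One more finiteness condition removes the irregularities of case~(c) from the Hilbert series.

\begin{theo}\label{theo_FP3}
If $\dim V_3<\infty$, then over any field the sequence $\dim A_m$ is eventually periodic.
\end{theo}

The proof uses the semicontinuity of ranks in an exact complex, as in the deformation theory of Koszul algebras (see Chapter~6 of~\cite{PP}). Here the degree plays the role of the deformation parameter. We need the following standard fact.

\begin{lemma}\label{lemma_domain}
Let $p>0$. For a finite family of recurrent scalar sequences there is an $N\in\NN$ with the following property. Let $c^{(1)},\ldots,c^{(r)}$ belong to the family, and let $n_1,\ldots,n_r\in\NN_0$. If none of the sequences $j\mapsto c^{(i)}_{n_i+Nj}$ is eventually zero, then neither is their product.
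\end{lemma}
\begin{proof}
Modulo the sequences that are eventually zero, the family and its shifts span a finite-dimensional space. The shift is injective on this space and hence invertible. Since $p>0$, some power of it is diagonalizable over $\overline{\FF}$. Passing to a further power, we find $N$ such that the $N$-th power of the shift is diagonalizable and its eigenvalues generate a torsion-free group $\Gamma$. For large $j$ each $c^{(i)}_{n_i+Nj}$ is then a finite sum $\sum_{\la\in\Gamma}a_\la\la^j$. By the Vandermonde determinant, such a sum is eventually zero only if all $a_\la$ vanish. So these sums form a ring isomorphic to the group algebra $\overline{\FF}[\Gamma]$, which has no zero divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_FP3}]
By Corollary~\ref{cor_zero}, we may assume that $p>0$. The map $\partial$ is the right multiplication by a matrix over $A$. The same matrix defines an $\FF[t]$-linear map $\partial:T\otimes V_3\to T\otimes V_2$. Put
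$$\al(m)=\dim J_m,\qquad \be(m)=\dim\bigl(\partial(T\otimes V_3)+J\otimes V_2\bigr)_m.$$
By Remark~\ref{remark_matrix}, for large $m$ in a fixed residue class modulo $q$ each of $\al(m)$, $\be(m)$ is the rank of a matrix of fixed size with recurrent entries.

For $m>0$ the exactness of the resolution gives
$$\dim A_m=\dim(A\otimes V_1)_m-\dim(A\otimes V_2)_m+\dim\partial(A\otimes V_3)_m.$$
For large $m$ we may replace $A$ by $T/J$, and the last summand becomes $\be(m)-\dim(J\otimes V_2)_m$. Let $\de_1,\ldots,\de_k>0$ be the degrees of a homogeneous basis of $V_1$. We obtain
\begin{equation}\label{eq_Euler}
\al(m)+\be(m)=\sum_{i=1}^k\al(m-\de_i)+\pi(m),
\end{equation}
where $\pi(m)=\dim T_m-\dim(T\otimes V_1)_m+\dim(T\otimes V_2)_m$ has period $q$ for large $m$.

Apply Lemma~\ref{lemma_domain} to all minors of the above matrices, and let $Q=Nq$. The functions
$$\overline{\al}(m)=\limsup_{j\to\infty}\al(m+jQ),\qquad \overline{\be}(m)=\limsup_{j\to\infty}\be(m+jQ)$$
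have period $Q$. For large $m$ we have $\al(m)\leq\overline{\al}(m)$ and $\be(m)\leq\overline{\be}(m)$. In each residue class modulo $Q$, each of these inequalities is an equality whenever a certain minor is non-zero, and this minor is not eventually zero on that class. Let $\de$ be an upper bound for $\de_1,\ldots,\de_k$. By Lemma~\ref{lemma_domain}, every residue class modulo $Q$ contains arbitrarily large $m$ such that
\begin{equation}\label{eq_generic}
\be(m)=\overline{\be}(m)\quad\text{and}\quad\al(m-i)=\overline{\al}(m-i)\ \text{ for all }0\leq i\leq\de.
\end{equation}
Hence~\eqref{eq_Euler} also holds for $\overline{\al}$ and $\overline{\be}$. Subtracting the two equalities, we see that $\varepsilon=\overline{\al}-\al$ satisfies
$$0\leq\varepsilon(m)\leq\sum_{i=1}^k\varepsilon(m-\de_i)$$
for all large $m$. By~\eqref{eq_generic}, $\varepsilon$ vanishes at some $\de+1$ consecutive large values of $m$. By induction it vanishes at all greater values. So $\dim A_m=\dim T_m-\overline{\al}(m)$ for large $m$, and this sequence has period $Q$.
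\end{proof}

\begin{cor}\label{cor_Koszul}
Over any field, a finitely generated Koszul algebra of linear growth has a rational Hilbert series.
\end{cor}
\begin{proof}
A Koszul algebra is quadratic, and its space $V_3$ embeds in $V_1^{\otimes3}$. So Theorem~\ref{theo_FP3} applies.
\end{proof}

\end{document}
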